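\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\oo}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ss}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Determining Rough Media From Nonlinear Diffusion]{Determining Rough Media From Nonlinear Diffusion Observed at a Single Point}
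\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a semilinear heat equation, driven in a small open set and observed at one point, determines any compact $\RCD(K,N)$ space and any bounded measurable scalar conductivity. The proof does not use unique continuation.
\end{abstract}

\maketitle

\section{Introduction}

Kurylev, Lassas and Uhlmann \cite{KLU} showed that nonlinear interactions can reveal geometry which the known linear methods do not reach. Tzou \cite{Tz} then found that a single receiver is enough. In his work the sources also produce auxiliary waves, known explicitly whatever the geometry, which act as mirrors: a wave that the receiver would miss interacts with a mirror, and the receiver sees the result. Single point measurements were studied further in \cite{NOT,ST}. In all of these works the geometry is smooth.

Here we apply the mirror idea to a different question: can a medium be determined from local data when it is too rough for unique continuation to be available? Gel'fand's problem of recovering a manifold from its heat kernel on an open set is solved by the boundary control method \cite{BK,Ta,AKKLT}. This method depends on unique continuation, which fails for H\"older coefficients \cite{Mi}. Honda and Lu \cite[Problems A and B]{HL} ask whether uniqueness holds for all compact $\RCD(K,N)$ spaces, and whether stability holds under only a lower Ricci bound and a diameter bound. They prove uniqueness when an open, weakly convex set of full measure is a weighted Lipschitz Riemannian manifold. They prove stability under a two-sided Ricci bound and a lower volume bound.

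There is a similar barrier for conductivities. Bounded measurable scalar conductivities are determined in the plane \cite{AP}, but all results in higher dimensions need more regularity; see \cite{CR} and the recent preprints \cite{CJLT,Liu,Bor}. A counterexample to Calder\'on's problem with bounded measurable scalar conductivities in three dimensions has been announced in \cite{OAI}. Work on semilinear parabolic equations, such as \cite{Is,KU}, recovers lower order terms when the principal part is smooth.

This paper answers these three questions positively for the heat equation with a power nonlinearity. By a \emph{medium} we mean a compact metrizable space $X$, a Borel probability measure $\mu$ of full support, and a self-adjoint operator $L\ge0$ on $L^2(\mu)$ such that
\begin{itemize}
\item[(M1)] $\ker L$ consists of the constants, and $P_t=e^{-tL}$ has a continuous kernel $\K_t\geq0$ for $t>0$;
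\item[(M2)] $P_t$ is a strongly continuous holomorphic semigroup on $C(X)$.
\end{itemize}
We are mainly interested in two classes of media.
\begin{itemize}
\item[(a)] $(X,d,\mu)$ is a compact $\RCD(K,N)$ space, $N<\infty$, and $L=-\Delta$.
\item[(b)] $X=\overline M$, where $M$ is a closed connected smooth manifold or a bounded connected Lipschitz domain in $\R^n$, of dimension $n\ge2$. It carries a continuous Riemannian metric $g$ and a measurable function $\gamma$ bounded between two positive constants. The measure $\mu$ is the normalized volume of $g$, and $L=-\mathrm{div}_g(\gamma\nabla_g\,\cdot)$ with the Neumann condition.
\end{itemize}

Fix an integer $m\ge2$, a time $T>0$ and a point $p\in X$. Fix also a family $(b_i)_{i\in I}$ of real continuous source profiles, at least one of which has nonzero mean. We consider
\begin{equation}\label{eq}
\partial_tu+Lu+u^m=\sum_{i\in I}f_i(t)\,b_i,\qquad u|_{t=0}=0,
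\end{equation}
where the $f_i\in C_c^\infty(0,T)$ are real and all but finitely many vanish. Define $\epsilon_0$ by $mT(2\epsilon_0)^{m-1}=1/2$, and call $f=(f_i)$ \emph{admissible} if $\sum_i\|f_i\|_{L^1}\|b_i\|_\infty\le\epsilon_0$. Since $P_t$ is a contraction on $C(X)$, Picard iteration then gives a solution $u\in C([0,T]\times X)$. The data consist of one number for each input,
\begin{equation}\label{data}
\Lambda f:=u(T,p).
\end{equation}
Two media $X_1,X_2$, with points $p_j$ and profiles $(b_i^j)_{i\in I}$, are compared on the inputs admissible for both.

We say that the profiles \emph{resolve} an open set $U$ if for all $x\in U$ and $x'\in X\setminus\{x\}$ some $b_i$ has $b_i(x)\neq b_i(x')$. The family $C_c(U)$ does so. In a chart, the $n+1$ profiles $\chi,\chi x_1,\dots,\chi x_n$ resolve $\{\chi>0\}$ for any cutoff $\chi\ge0$. Our results are the following.

\begin{theorem}\label{thm rcd}
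Let $X_1,X_2$ be of class (a), and let the profiles resolve a nonempty open set in each. If $\Lambda_1=\Lambda_2$, there is a measure preserving isometry $\Psi:X_1\to X_2$ with $\Psi(p_1)=p_2$ and $b^2_i\circ\Psi=b_i^1$ for all $i$.
\end{theorem}

\begin{theorem}\label{thm stab}
Given $K,N,D,r,T,m$ and $\epsilon>0$, there is $\delta>0$ with the following property. Let $X_1,X_2$ be $\RCD(K,N)$ spaces with diameters in $[r,D]$, and let $I\subset B(p_1,r)\times B(p_2,r)$ project onto both factors. For $i=(x_1,x_2)\in I$ put $b_i^j=(r-d_j(x_j,\cdot))_+$. If $|\Lambda_1f-\Lambda_2f|\le\delta$ for all admissible $f$, then the measured Gromov--Hausdorff distance between $X_1$ and $X_2$ is less than $\epsilon$.
\end{theorem}

There is no lower volume bound here, so collapsing manifolds with $\mathrm{Ric}\ge K$ are included.

\begin{theorem}\label{thm cond}
Let $X_1,X_2$ be of class (b), and let the profiles resolve a nonempty open set in each. If $\Lambda_1=\Lambda_2$, there are a constant $\alpha>0$ and a homeomorphism $\Psi:X_1\to X_2$, locally bi-Lipschitz from $M_1$ onto $M_2$, such that
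$$\Psi^*g_2=\alpha g_1,\qquad \gamma_2\circ\Psi=\alpha\gamma_1\qquad\text{almost everywhere}.$$
Moreover $\Psi(p_1)=p_2$ and $b^2_i\circ\Psi=b_i^1$ for all $i$.
\end{theorem}

The constant is unavoidable, since $(g,\gamma)$ and $(\alpha g,\alpha\gamma)$ give the same operator. Theorem \ref{thm cond} also covers boundary measurements. For a bounded Lipschitz domain $\Omega\subset\R^n$, let $\mathcal C_\gamma$ be the set of lateral Cauchy data $(u,\gamma\partial_\nu u)$ of the bounded weak solutions $u\in L^2(0,T;H^1(\Omega))$ of
$$\partial_tu-\nabla\cdot(\gamma\nabla u)+u^m=0,\qquad u|_{t=0}=0.$$

\begin{corollary}\label{cor}
Let $n\geq2$ and let $\gamma_1,\gamma_2\in L^\infty(\Omega)$ have positive lower bounds. If $\mathcal C_{\gamma_1}=\mathcal C_{\gamma_2}$, then $\gamma_1=\gamma_2$.
\end{corollary}

All of these follow from an exact description of what the data determine on an arbitrary medium. Let $\N_j$ be the smallest closed unital subalgebra of $C(X_j;\R)$ which contains the profiles and is invariant under the heat semigroup.

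\begin{theorem}\label{thm main}
For any two media, $\Lambda_1=\Lambda_2$ if and only if there is an isometric algebra isomorphism $J:\N_1\to\N_2$ such that
$$Jb_i^1=b_i^2,\qquad JP^1_t=P^2_tJ,\qquad (Jh)(p_2)=h(p_1)$$
for all $i\in I$, $t\ge0$ and $h\in\N_1$. Such a $J$ preserves integrals.
\end{theorem}

To our knowledge, no earlier uniqueness result for a second order parabolic equation with local data covers class (a), or class (b) with $n\ge3$. For a reconstruction of $\RCD$ spaces from a different kind of data, see \cite{As}.

\begin{remark}
The algebra $\N_j$ can be smaller than $C(X_j)$ even when the profiles resolve an open set. For example, on a finite graph it does not distinguish two identical branches which are attached at the same vertex and carry no source. Theorem \ref{thm main} applies to bounded measurable \emph{matrix} conductivities too, but for those we have not been able to prove that $\N_j=C(X_j)$. The nonlinearity is used essentially, and the linear questions of \cite{HL} are not answered here.
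\end{remark}

We now describe the proof. On the disjoint union of the two media, think of a perturbation as silent if it changes the readings at $p_1$ and $p_2$ in the same way. The eigenfunction components of the profiles are silent. Without unique continuation these may be too few, so we want to show that products of silent eigenfunctions are silent as well.

The difficulty is that two eigenfunctions with eigenvalues $\lambda,\lambda'$ interact to give only a forced response, decaying at the rate $\lambda+\lambda'$. It arrives together with the waves that produced it, and in the data it could cancel against other interactions of the same order.

To separate it we use a mirror. The compactly supported mirrors of \cite{Tz} exist only where there are sources, but every medium carries the spatially constant solution
\begin{equation}\label{mirror}
c(t)=((m-1)t)^{-1/(m-1)}.
\end{equation}
On this background the quadratic coupling becomes proportional to $t^{-2}$. The response in the eigenspace with eigenvalue $\lambda+\lambda'+\omega$ is then governed by Euler's equation $y'+\omega y=t^{-2}$, whose expansion at $t=\infty$ diverges when $\omega\ne0$. The measurements are convergent series in $c$. Hence the divergent part, which represents a free mode emitted by the interaction, must be silent by itself (Section \ref{sec mirror}). The resonant case $\omega=0$ is handled by an interaction with the source (Section \ref{sec source}).

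Several of the tools come from other subjects. We extract the divergent part with the Borel transform, as in the theory of \'Ecalle \cite{Ec}; see also \cite{MR}. Higher variational equations along an explicit solution are used in \cite{MRS} to obstruct integrability. Observables and double commutators are standard in control theory \cite{Su,JK}. The degree argument in Section \ref{sec cond} is modelled on proofs of Newman's theorem \cite{Ne} for group actions.

\section{Preliminaries}

\subsection{Basic Definitions}\label{sec basic}
In classes (a) and (b) the measure is doubling and a Poincar\'e inequality holds. Consequently the heat kernel is continuous, and for $0<t\le1$
\begin{equation}\label{gauss}
\K_t(x,y)+t|\partial_t\K_t(x,y)|\le C\mu(B(x,\sqrt t))^{-1}e^{-d(x,y)^2/(Ct)};
\end{equation}
see \cite{St,GS,JLZ}. This gives strong continuity on $C(X)$ and $\|tLP_t\|_{C(X)\to C(X)}\le C$, so these spaces are media. It also gives $\K_t(x,y)\to0$ as $t\to0$ when $x\neq y$. For class (a) we use three further results.
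\begin{itemize}
\item[(R1)] $-4t\log\K_t(x,y)\to d(x,y)^2$ as $t\to0$ \cite{JLZ}.
\item[(R2)] The space is geodesic, and two minimizing geodesics of the same length which share an initial segment coincide \cite{De}.
\item[(R3)] The $\RCD(K,N)$ spaces with probability measure and diameter in $[r,D]$ form a compact class for measured Gromov--Hausdorff convergence \cite{GMS}. Along a convergent sequence, $\K^k_t(x_k,y_k)\to\K_t(x,y)$ whenever $t>0$, $x_k\to x$ and $y_k\to y$ \cite{AHT}.
\end{itemize}

In any medium, $P_t:L^2\to C(X)$ is bounded for $t>0$ and $L$ has discrete spectrum. Let $\Pi_\lambda$ be the projection onto the eigenspace of $\lambda$, with $\Pi_\lambda=0$ if $\lambda$ is not an eigenvalue. The series $P_th=\sum_\lambda e^{-\lambda t}\Pi_\lambda h$ converges uniformly for $t>0$, and for each $\rho>0$
\begin{equation}\label{expansion}
\Big\|P_t-\sum_{\lambda\le\rho}e^{-\lambda t}\Pi_\lambda\Big\|_{C(X)\to C(X)}\le C_\rho e^{-\rho t},\qquad t\ge0.
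\end{equation}

From here until the proof of Theorem \ref{thm main} we assume that $\Lambda_1=\Lambda_2$, and we work on $X=X_1\sqcup X_2$ with $L=L_1\oplus L_2$ and $b_i=(b_i^1,b_i^2)$. Put
$$\mathcal C=C(X;\C),\qquad \ell(h)=h(p_1)-h(p_2).$$
The solutions of \eqref{eq} on $X$ satisfy $\ell(u(T))=0$. Now $\ker L$ is the algebra of functions which are constant on each $X_j$.

\subsection{Observables}
Let $S_\tau$ be the time $\tau$ map of $\partial_tu+Lu+u^m=0$. It is holomorphic near $0\in\mathcal C$ and fixes $0$. An \emph{observable} is a germ of a holomorphic function at $0\in\mathcal C$ obtained from $\ell$ by finitely many of the operations
$$\Phi\mapsto\Phi\circ S_\tau\quad(\tau\ge0),\qquad\qquad \Phi\mapsto\partial_{b_i}\Phi\quad(i\in I),$$
where $\partial_b$ is the directional derivative. Let $\oo$ be the set of observables.

\begin{lemma}\label{lem zero}
$\Phi(0)=0$ for every $\Phi\in\oo$.
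\end{lemma}

\begin{proof}
Put $z_0=0$ and $z_j=S_{\tau_j}(z_{j-1}+\epsilon_jb_{i_j})$. We must show that
$$\varphi(\tau_1,\dots,\tau_k):=\partial_{\epsilon_1}\cdots\partial_{\epsilon_k}\ell(z_k)|_{\epsilon=0}$$
vanishes on $[0,\infty)^k$. Suppose first that all $\tau_j>0$ and $\sum\tau_j<T$. Use the source $\sum_j\epsilon_j\chi_j(t)b_{i_j}$, where $\chi_j\ge0$ has integral one and concentrates at $t_j=T-\tau_j-\dots-\tau_k$. The $\epsilon$-derivatives of $u$ at $\epsilon=0$ are given recursively by Duhamel integrals. By induction and dominated convergence they stay bounded and converge, for $t\notin\{t_1,\dots,t_k\}$, to those of the solution which jumps by $\epsilon_jb_{i_j}$ at time $t_j$. Since $\ell(u(T))=0$, we obtain $\varphi=0$ on this open set.

Next, $S_\tau(z)=v(1)$, where
$$v(s)=P_{\tau s}z-\tau\int_0^sP_{\tau(s-s')}v(s')^m\,ds'.$$
By (M2) the fixed point is holomorphic in $(\tau,z)$ for $\tau$ near any positive number and $z$ small. Thus $\varphi$ is real analytic on $(0,\infty)^k$. It is continuous on the closure, so it vanishes identically.
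\end{proof}

The next lemma shows that the mirror is available to us, although no source produces it exactly.

\begin{lemma}\label{lem const}
Every $\Phi\in\oo$ vanishes on the small constant functions. Moreover, $\Pi_0b_i$ is a nonzero constant for some $i$.
\end{lemma}

\begin{proof}
Let $b$ be a profile with nonzero mean on $X_1$, and expand $S_t(\epsilon b)=\sum_{k\ge1}\epsilon^ku_k(t)$. Then $u_1=P_tb$, and for $k\ge2$
$$\partial_tu_k+Lu_k=-\sum_{k_1+\dots+k_m=k}u_{k_1}\cdots u_{k_m},\qquad u_k(0)=0.$$
By \eqref{expansion} and induction, $u_k(t)=q_k(t)+O(e^{-\delta t})$ for some $\delta>0$, where $q_k$ is a polynomial with values in $\ker L$. In particular $q_1=\Pi_0b$.

Lemma \ref{lem zero}, applied to $\partial_b^k(\Phi\circ S_t)$, shows that all Taylor coefficients of $\epsilon\mapsto\Phi(S_t(\epsilon b))$ vanish. If we replace each $u_k$ by $q_k$, these coefficients become polynomials in $t$ which tend to zero as $t\to\infty$. Hence
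$$\Phi\Big(\sum_k\epsilon^kq_k(0)\Big)=0$$
as a formal power series. Taking $\Phi=\ell$ shows that each $q_k(0)$ is constant on all of $X$. Since $q_1\neq0$, the scalar series $\sum_k\epsilon^kq_k(0)$ is invertible under composition. So the restriction of $\Phi$ to the constants has zero Taylor series.
\end{proof}

\subsection{Linearization at the Constant Solution}
Let $c=c(t)$ be as in \eqref{mirror}. The substitution $u=c\,(1+w/t)$ turns $\partial_tu+Lu+u^m=0$ into
\begin{equation}\label{w eq}
\partial_tw+Lw+\sum_{j=2}^ma_jt^{-j}w^j=0,\qquad a_j=\frac1{m-1}\binom mj.
\end{equation}
We collect all higher order linearizations of \eqref{w eq} at $w=0$ into one linear system.

Let $F_k$ be the completed $k$-th symmetric projective tensor power of $\mathcal C$, so that $F_1=\mathcal C$ and $F_0=\C e$. Put $F_{\le k}=F_0\oplus\dots\oplus F_k$ and $F=\bigcup_kF_{\le k}$, and write $\vee$ for the symmetric product. A holomorphic germ $\Theta$ at $0\in\mathcal C$ defines a bounded functional on each $F_{\le k}$ by
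$$\langle\Theta,e\rangle=\Theta(0),\qquad\langle\Theta,w_1\vee\dots\vee w_k\rangle=d^k\Theta(0)[w_1,\dots,w_k].$$
Let $-\LL$ be the generator of the semigroup which acts on $F_k$ as $P_t^{\otimes k}$. Define $A_h\eta=h\vee\eta$ for $h\in\mathcal C$, and
$$B_j(w_1\vee\dots\vee w_k)=j!\,a_j\sum_{\substack{S\subset\{1,\dots,k\}\\|S|=j}}\Big(\prod_{i\in S}w_i\Big)\vee\bigvee_{i\notin S}w_i,\qquad B(t)=\sum_{j=2}^mt^{-j}B_j.$$
Thus $B_j$ maps $F_k$ boundedly to $F_{k-j+1}$, and it vanishes on $F_k$ for $k<j$. Put
$$\nabla=\partial_t+\LL+B(t).$$
Let $\varphi_{t',t}$ be the flow of \eqref{w eq} from time $t$ to time $t'$, and let $U(t',t)$ be the propagator of $\nabla\xi=0$. The latter is given on $F_{\le k}$ by a finite Duhamel expansion. Differentiating \eqref{w eq} in the initial value and using the chain rule gives
\begin{equation}\label{chain}
\langle\Theta\circ\varphi_{t',t},\eta\rangle=\langle\Theta,U(t',t)\eta\rangle.
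\end{equation}

Let $\Sigma$ be the discrete set of finite sums of eigenvalues of $L$. Take tensor powers and then the Laplace transform in \eqref{expansion}. We find that $(\LL-\zeta)^{-1}$ is meromorphic on each $F_{\le k}$, with at most simple poles at the points $\sigma\in\Sigma$. We write its polar part as $\Pi_\sigma/(\sigma-\zeta)$, and put $\Pi_\sigma=0$ for $\sigma\notin\Sigma$. The range $F^\sigma$ of $\Pi_\sigma$ is spanned by the symmetric products of eigenfunctions whose eigenvalues add up to $\sigma$. For $\omega\in\R$ define $Q_\omega$ on the algebraic sum $\bigoplus_\sigma F^\sigma$ by
$$Q_\omega\eta=\Pi_{\sigma+\omega}B_2\eta,\qquad\eta\in F^\sigma.$$
The definition of $B_2$ gives $[[B_2,A_\phi],A_{\phi'}]=2a_2A_{\phi\phi'}$. If $\phi,\phi'$ are eigenfunctions with eigenvalues $\lambda,\lambda'$, it follows that
\begin{equation}\label{bracket}
[[Q_\omega,A_\phi],A_{\phi'}]=2a_2A_{\psi},\qquad\psi=\Pi_{\lambda+\lambda'+\omega}(\phi\phi').
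\end{equation}

For $\Phi\in\oo$ and large $t$ put $\Phi^t(w)=\Phi(c(t)(1+w/t))$. Then
\begin{equation}\label{Phit}
\langle\Phi^t,w_1\vee\dots\vee w_k\rangle=(c/t)^k\,d^k\Phi(c)[w_1,\dots,w_k].
\end{equation}
Since $1/t=(m-1)c^{m-1}$, the functional $\Phi^t$ on $F_{\le k}$ is a \emph{convergent} power series in $c$.

Let $\F$ be the space of formal series $\xi=\sum_{n\ge0}\xi_nt^{-n}$ whose coefficients all lie in some $F_{\le k}$. We call $\xi$ \emph{silent} if $\langle\Phi^t,\xi\rangle=0$ as a formal series in $c$ for every $\Phi\in\oo$. Let $\A\subset\F$ be the space of silent series.

The operator $\nabla-\LL$ raises the power of $1/t$ and maps $\F$ into $t^{-2}\F$. So for $\zeta\notin\Sigma$ the Neumann series around $(\LL-\zeta)^{-1}$ defines $(\nabla-\zeta)^{-1}$ on $\F$, and each coefficient receives only finitely many terms.

\begin{lemma}\label{lem A}
\ 
\begin{itemize}
\item[i)] $\xi\in\A$ if and only if $t^{-1}\xi\in\A$. The silent series with coefficients in a given $F_{\le k}$ are closed under coefficientwise limits.
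\item[ii)] $e\in\A$, and $A_{b_i}\A\subset\A$ for all $i$.
\item[iii)] $(\nabla-\zeta)^{-1}\A\subset\A$ for all $\zeta\notin\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Part i) holds because each coefficient of $\langle\Phi^t,\xi\rangle$ depends continuously on finitely many $\xi_n$. Part ii) follows from Lemma \ref{lem const} and the identity $\langle\Phi^t,A_b\xi\rangle=(c/t)\langle(\partial_b\Phi)^t,\xi\rangle$.

For iii), define $(W_\tau\xi)(t)=U(t,t-\tau)\xi(t-\tau)$, expanded in powers of $1/t$. We have $(\Phi\circ S_\tau)^{t-\tau}=\Phi^t\circ\varphi_{t,t-\tau}$, so \eqref{chain} gives
$$\langle\Phi^t,W_\tau\xi\rangle=\langle(\Phi\circ S_\tau)^{t-\tau},\xi(t-\tau)\rangle.$$
Since $\Phi\circ S_\tau\in\oo$, this shows that $W_\tau\A\subset\A$. Consider the Banach space of series with coefficients in $F_{\le k}$, taken modulo $t^{-q}$. There $\partial_t+B(t)$ is bounded, and Duhamel's formula shows that $W_\tau$ is the semigroup generated by $-\nabla$. For $\xi\in\A$, the Laplace transform in $\tau$ therefore gives
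$$\langle\Phi^t,(\nabla-\zeta)^{-1}\xi\rangle=0\mod t^{-q}$$
when $\mathrm{Re}\,\zeta$ is sufficiently negative. By analyticity this holds on the connected set $\C\setminus\Sigma$, and $q$ is arbitrary.
\end{proof}

\section{Analysis of Multilinear Interaction}

Let $\N$ be the smallest closed unital subalgebra of $C(X;\R)$ which contains all $b_i$ and is invariant under $P_t$. The main result of this section is

\begin{proposition}\label{prop main}
$\ell(h)=0$ for every $h\in\N$.
\end{proposition}

\subsection{Formal Solutions and Their Borel Transforms}
The Borel transform of a series $\xi=\sum_n\xi_nt^{-n}$ is
$$\hat\xi(\zeta)=\sum_{n\ge1}\xi_n\frac{\zeta^{n-1}}{(n-1)!}.$$
Under this transform $\partial_t$ becomes multiplication by $-\zeta$. Let $\Theta=\sum_n\Theta_nt^{-n}$ be a convergent series of bounded operators or functionals. Then $\hat\Theta$ is entire. The product $\Theta\xi$ has constant term $\Theta_0\xi_0$ and Borel transform $\Theta\star(\xi_0,\hat\xi)$, where
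\begin{equation}\label{star}
\Theta\star(\eta,v)(\zeta):=\Theta_0v(\zeta)+\hat\Theta(\zeta)\eta+\int_0^\zeta\hat\Theta(\zeta-z)v(z)\,dz.
\end{equation}
If $v$ continues analytically along a path from $0$, so does $\Theta\star(\eta,v)$.

\begin{lemma}\label{lem T}
For $\eta\in F^\sigma\cap F_{\le k}$ there is a unique $\T\eta\in\F$ with constant term $\eta$ such that $(\nabla-\sigma)\T\eta=0$. It satisfies
\begin{equation}\label{T first}
\T\eta=\eta+t^{-1}Q_0\eta\mod t^{-2}.
\end{equation}
Its Borel transform $v$ converges near $0$, takes values in $F_{\le k-1}$, and solves
\begin{equation}\label{borel eq}
(\LL-\sigma-\zeta)v=-B\star(\eta,v).
\end{equation}
It continues analytically along every path from $0$ which afterwards avoids $\Sigma-\sigma$.
\end{lemma}

\begin{proof}
Suppose that $(\nabla-\sigma)\xi=0$ and that the first nonzero coefficient of $\xi$ is $\xi_n$, with $n\ge1$. Then $\xi_n\in F^\sigma$ and $(\LL-\sigma)\xi_{n+1}=n\xi_n$. Applying $\Pi_\sigma$ gives $\xi_n=0$. This proves uniqueness.

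The equation $(\nabla-\sigma)\xi=0$ with $\xi_0=\eta$ is equivalent to \eqref{borel eq} for $v=\hat\xi$. Since $B$ lowers the tensor degree, we can solve \eqref{borel eq} one degree at a time, from degree $k-1$ downwards. At each step the right side is holomorphic and vanishes at $\zeta=0$, because $B(t)=O(t^{-2})$. This cancels the simple pole of $(\LL-\sigma-\zeta)^{-1}$ at $0$. The same recursion gives the analytic continuation. Finally $B\star(\eta,v)=\zeta B_2\eta+O(\zeta^2)$, so $v(0)=\Pi_\sigma B_2\eta$. This is \eqref{T first}.
\end{proof}

Let $\Ss$ be the direct sum over $\sigma$ of the spaces $\{\eta\in F^\sigma:\T\eta\in\A\}$. We will only keep track of top degree parts. Let $\G_k$ be the space of $F_k$ components of the elements of $\Ss\cap F_{\le k}$, and put $\G=\bigoplus_k\G_k$. Then $\G_k$ is the direct sum of the spaces $\G_k\cap F^\sigma$, and each element of $\G_k\cap F^\sigma$ is the $F_k$ component of an element of $\Ss\cap F^\sigma\cap F_{\le k}$.

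Since $B$ vanishes on $F_{\le1}$, we have $\T\eta=\eta$ there. In particular $e\in\Ss$ by Lemma \ref{lem A}.

\subsection{Interaction With the Source Producing Resonant Modes}\label{sec source}

\begin{lemma}\label{lem source}
Let $\phi=\Pi_\lambda b_i$. Then $A_\phi$ and $[Q_0,A_\phi]$ map $\G$ into itself.
\end{lemma}

\begin{proof}
Both operators are homogeneous for the tensor degree, so it suffices to show that they preserve $\Ss$. Let $\eta\in\Ss\cap F^\sigma$ and put $\sigma'=\sigma+\lambda$. By Lemma \ref{lem A}, the series $\xi=A_{b_i}\T\eta$ is silent. Let
$$\PP=-\frac1{2\pi i}\oint(\nabla-\zeta)^{-1}d\zeta$$
be the Riesz projection at $\sigma'$. By the Neumann series, $\PP$ agrees with $\Pi_{\sigma'}$ modulo $t^{-2}$, and the first nonzero coefficient of any element of its range lies in $F^{\sigma'}$. For $\eta'\in F^{\sigma'}$ we have
\begin{equation}\label{euler}
(\nabla-\sigma')(t^{-n}\T\eta')=-nt^{-n-1}\T\eta'.
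\end{equation}
Thus $t^{-n}\T\eta'$ is a generalized eigenvector modulo every power of $1/t$, and it lies in the range of $\PP$. Subtracting leading terms successively, we obtain
$$\PP\xi=\sum_{n\ge0}t^{-n}\T\eta_n,\qquad\eta_n\in F^{\sigma'}.$$

By Lemma \ref{lem A} iii), $\PP\xi$ is silent. On the range of $\PP$, the operator $\nabla-\sigma'$ is also a contour integral of resolvents, so it preserves silence there. By \eqref{euler} and Lemma \ref{lem A} i), the same is true of $\theta=-t(\nabla-\sigma')$, which multiplies the $n$-th term of the sum by $n$. Apply $\prod_{0\le j\le q,\,j\ne n}(\theta-j)/(n-j)$ to $\PP\xi$ and let $q\to\infty$. This shows that $t^{-n}\T\eta_n$ is silent, so every $\eta_n$ belongs to $\Ss$.

It remains to compare the first two coefficients. By \eqref{T first},
$$\eta_0+t^{-1}(Q_0\eta_0+\eta_1)=\Pi_{\sigma'}\xi=A_\phi\eta+t^{-1}A_\phi Q_0\eta\mod t^{-2}.$$
Hence $\eta_0=A_\phi\eta$ and $\eta_1=-[Q_0,A_\phi]\eta$.
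\end{proof}

\subsection{Interaction With the Mirror Producing Nonresonant Modes}\label{sec mirror}

\begin{lemma}\label{lem mirror}
$Q_\omega\G\subset\G$ for every $\omega\ne0$.
\end{lemma}

\begin{proof}
Let $\eta\in\Ss\cap F^\sigma\cap F_{\le k}$ have $F_k$ component $\eta^{(k)}$. We must show that $Q_\omega\eta^{(k)}\in\G_{k-1}$, and we may assume that $\sigma'=\sigma+\omega$ lies in $\Sigma$. Let $v$ be the Borel transform of $\T\eta$. Continue it to a punctured neighbourhood of $\omega$ along a fixed path in the upper half plane.

We say that a function $y$ continued along this path has \emph{singularity} $(\eta',y')$ if, for small $\zeta$,
$$y(\omega+\zeta)=\frac{\eta'}{\zeta}+y'(\zeta)\log\zeta+y''(\zeta)$$
with $y'$ and $y''$ holomorphic near $0$. Here the primes are labels and not derivatives. The pair $(\eta',y')$ is determined by $y$. Since $\hat\Theta$ is entire, termwise integration near $\omega$ in \eqref{star} shows that in this case
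\begin{equation}\label{rule}
\Theta\star(\eta,y)\quad\text{has singularity}\quad\big(\Theta_0\eta',\ \Theta\star(\eta',y')\big).
\end{equation}

We claim that $v$ has such a singularity, and argue by downward induction on the tensor degree. A given component of $B\star(\eta,v)$ involves only components of $v$ of higher degree. By \eqref{rule} and $B(t)=O(t^{-2})$, it has no pole, and its coefficient of $\log\zeta$ vanishes at $\zeta=0$. To obtain the corresponding component of $v(\omega+\zeta)$ we apply $-(\LL-\sigma'-\zeta)^{-1}$, which has a simple pole at $0$ with residue $\Pi_{\sigma'}$. The coefficient of $\log\zeta$ therefore stays holomorphic, and the new pole has its residue in $F^{\sigma'}$. This proves that $v$ has a singularity $(\eta',v')$ with $\eta'\in F^{\sigma'}\cap F_{\le k-1}$.

Comparing the coefficients of $\log\zeta$ in \eqref{borel eq} gives
$$(\LL-\sigma'-\zeta)v'=-B\star(\eta',v').$$
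By the uniqueness in Lemma \ref{lem T}, $v'$ is the Borel transform of $\T\eta'$.

We next show that $\T\eta'$ is silent. For $\Phi\in\oo$, \eqref{Phit} lets us write
$$\Phi^t=\sum_{r=0}^{m-2}c^r\,\Theta^{(r)}(t),$$
where each $\Theta^{(r)}$ is a convergent series in $1/t$. An element of $\F$ is annihilated by $\Phi^t$ if and only if it is annihilated by each $\Theta^{(r)}$. Let $\Theta$ be one of these series. Since $\T\eta$ is silent, $\Theta\star(\eta,v)$ vanishes near $0$, and hence along the whole path. By \eqref{rule},
$$\Theta_0\eta'=0,\qquad\Theta\star(\eta',v')=0.$$
These two identities say that $\Theta\,\T\eta'=0$. Thus $\eta'\in\Ss$.

Finally, by \eqref{borel eq} the $F_{k-1}$ component of $v$ is
$$-(\LL-\sigma-\zeta)^{-1}\zeta B_2\eta^{(k)}.$$
Its residue at $\zeta=\omega$ is $\omega Q_\omega\eta^{(k)}$. This is the $F_{k-1}$ component of $\eta'$, so it lies in $\G_{k-1}$. As $\omega\neq0$, the lemma follows.
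\end{proof}

\subsection{The Algebra Seen From a Single Point}

\begin{proof}[Proof of Proposition \ref{prop main}]
Let $R$ be the span of those eigenfunctions $\phi$ of $L$ for which $A_\phi\G\subset\G$, and let $\overline R$ be its closure in $\mathcal C$. Since $P_th\to h$ as $t\to0$, a function $h\in\mathcal C$ lies in $\overline R$ if and only if $\Pi_\nu h\in R$ for all $\nu$. By Lemma \ref{lem source}, every $\Pi_\lambda b_i$ lies in $R$. In particular $1\in R$ by Lemma \ref{lem const}.

If $\phi\in R$ is an eigenfunction, then $\phi=A_\phi e\in\G_1$. Since $e\in\Ss$, it follows that $\phi\in\Ss$. Thus $0=\langle\ell^t,\phi\rangle=(c/t)\ell(\phi)$, and so
\begin{equation}\label{ell R}
\ell=0\quad\text{on }\overline R.
\end{equation}

Let $\phi,\phi'\in R$ be eigenfunctions with eigenvalues $\lambda,\lambda'$. By \eqref{bracket} and Lemma \ref{lem mirror},
\begin{equation}\label{nonres}
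\Pi_\nu(\phi\phi')\in R\qquad\text{if }\nu\ne\lambda+\lambda'.
\end{equation}
If $\phi=\Pi_\lambda b_i$, then \eqref{bracket} and Lemma \ref{lem source} give the same conclusion for $\nu=\lambda+\lambda'$.

Now consider $\D=\{h\in\mathcal C:h\overline R\subset\overline R\}$. This is a closed unital algebra, and $\D\subset\overline R$ because $1\in R$. For $h\in\mathcal C$ and $\phi'$ as above,
\begin{equation}\label{sum}
\Pi_\nu(h\phi')=\sum_\lambda\Pi_\nu\big((\Pi_\lambda h)\phi'\big),
\end{equation}
where the sum converges in the finite dimensional range of $\Pi_\nu$. For $h=b_i$ every term on the right lies in $R$. Hence $b_i\in\D$.

For $h\in\D$, the left side of \eqref{sum} lies in $R$. By \eqref{nonres}, so does every term on the right with $\lambda\ne\nu-\lambda'$. Therefore the one remaining term lies in $R$ too. As $\nu$ and $\phi'$ are arbitrary, $\Pi_\lambda h\in\D$ for all $\lambda$, and so $P_th\in\D$.

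We conclude that $\N\subset\D\subset\overline R$, and \eqref{ell R} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Suppose that $\Lambda_1=\Lambda_2$, and let $h=(h_1,h_2)\in\N$. By Proposition \ref{prop main}, $\ell(P_t(h^k))=0$ for all $k$. Letting $t\to\infty$ gives
$$\int h_1^k\,d\mu_1=\int h_2^k\,d\mu_2.$$
Since the measures have full support, $\|h_1\|_\infty=\|h_2\|_\infty$. The two restriction maps $\N\to C(X_j;\R)$ are therefore isometric. Their ranges are closed invariant algebras containing the profiles, and $\N\subset\N_1\oplus\N_2$, so the ranges are $\N_1$ and $\N_2$. The map $Jh_1=h_2$ has all the stated properties.

Conversely, suppose that $J$ is given. The Picard iterates for \eqref{eq} on $X_1$ take values in $\N_1$, and $J$ maps them to the iterates on $X_2$. Hence $\Lambda_1=\Lambda_2$. Letting $t\to\infty$ in $JP^1_t=P^2_tJ$ shows that $J$ preserves integrals.
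\end{proof}

\section{Recovering Geometric Data}

We will show that $\N_j=C(X_j;\R)$ in classes (a) and (b) whenever the profiles resolve a nonempty open set. Then $J$ is induced by a homeomorphism $\Psi:X_1\to X_2$, in the sense that $(Jh)\circ\Psi=h$. Theorem \ref{thm main} gives
\begin{equation}\label{Psi}
\Psi_*\mu_1=\mu_2,\qquad\K_t^2(\Psi x,\Psi y)=\K^1_t(x,y),\qquad\Psi(p_1)=p_2,\qquad b_i^2\circ\Psi=b_i^1.
\end{equation}

\subsection{Averaging Over Fibers}
From now on $X$ is a single medium of class (a) or (b), $\N$ is its algebra, and the profiles resolve an open set $U\ne\emptyset$. Write $x\sim x'$ if $h(x)=h(x')$ for all $h\in\N$, and call the equivalence classes \emph{fibers}. Let $Z$ be the set of points whose fiber is a single point. Then $U\subset Z$. By the Stone--Weierstrass theorem, our goal is to prove that $Z=X$.

Let $E$ be the orthogonal projection onto the closure of $\N$ in $L^2(\mu)$. It is the conditional expectation with respect to the $\sigma$-algebra generated by $\N$. It commutes with $P_t$, because $P_t$ is self-adjoint and preserves $\N$.

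\begin{lemma}\label{lem E}
\ 
\begin{itemize}
\item[i)] $E$ maps $C(X;\R)$ into $\N$, and $Eh(x)=\int h\,d\nu_x$ for a probability measure $\nu_x$ concentrated on the fiber of $x$. For bounded Borel $h$ this formula holds almost everywhere.
\item[ii)] $Z$ is closed, and $\K_t(z,\cdot)\in\N$ for all $z\in Z$ and $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $h$ be continuous. Since $P_t:L^2\to C(X)$ is bounded, $EP_th=P_tEh$ lies in $\N$. Since $E$ is a contraction on $L^\infty$, we have $EP_th\to Eh$ uniformly as $t\to0$. So $Eh\in\N$, and the positive functional $h\mapsto Eh(x)$ defines $\nu_x$. For $h\in\N$ we have $\int(h-h(x))^2d\nu_x=0$, so $\nu_x$ is concentrated on the fiber. The last statement follows from the monotone class theorem.

ii) The set $\{z:\nu_z=\delta_z\}$ is closed and contains $Z$. If $z$ belongs to it, then
$$P_th(z)=EP_th(z)=P_tEh(z)$$
for all continuous $h$. This means that $\K_t(z,\cdot)=E\K_t(z,\cdot)\in\N$. For $x\sim z$ we therefore have $\K_t(z,x)=\K_t(z,z)$, which is at least $1$ by the eigenfunction expansion. Letting $t\to0$ in \eqref{gauss} forces $x=z$. So this closed set equals $Z$.
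\end{proof}

\subsection{Spaces With a Lower Ricci Bound}

\begin{proof}[Proof of Theorem \ref{thm rcd}]
Suppose that $x\sim x'$. By Lemma \ref{lem E} and (R1), $d(z,x)=d(z,x')$ for all $z\in U$. Fix $z\in U$. If $z=x$, then $x'=x$. Otherwise take a minimizing geodesic from $z$ to $x$ and a point $z'\in U\setminus\{z\}$ on it. Then
$$d(z,x')=d(z,x)=d(z,z')+d(z',x)=d(z,z')+d(z',x').$$
So the same segment from $z$ to $z'$ also extends to a minimizing geodesic from $z$ to $x'$. By (R2), $x=x'$. Thus $Z=X$ for both media, and \eqref{Psi} holds. By (R1), $\Psi$ is an isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm stab}]
Suppose that the theorem fails for some $\epsilon$. Then there are pairs $X_1^k,X_2^k$ at distance at least $\epsilon$, with index sets $I^k$, which satisfy the hypothesis with $\delta=1/k$. By (R3) we may pass to a subsequence for which $X^k_j\to X_j$ inside fixed compact metric spaces and $p_j^k\to p_j$. We may also assume that the closures of $I^k$ converge in the Hausdorff metric to a set $I\subset X_1\times X_2$.

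The projection of $I$ to $X_j$ contains $B(p_j,r)$. The function $(r-d_j(x,\cdot))_+$ attains its maximum only at $x$. Hence the profiles indexed by $I$ resolve $B(p_j,r)$.

Say that $h_k\to h$ if $h_k(x_k)\to h(x)$ whenever $x_k\to x$. By (R3) and the weak convergence of the measures, $h_k\to h$ implies $P^k_th_k\to P_th$ for each $t>0$. Take an admissible input for the limit spaces, and approximate its finitely many indices by elements of $I^k$. By dominated convergence in time, each Picard iterate for \eqref{eq} converges at every time. The contraction constant is at most $1/2$ for all $k$, so the solutions converge as well. Therefore $\Lambda_1=\Lambda_2$ for the limit spaces. By Theorem \ref{thm rcd} these spaces are isomorphic, which contradicts the lower bound $\epsilon$.
\end{proof}

\subsection{Bounded Measurable Conductivities}\label{sec cond}
Let $X$ be of class (b). Geodesics may now branch, so we compare volumes instead.

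\begin{proposition}\label{prop Z}
$Z=X$.
\end{proposition}

Fix a Borel representative of $\gamma$ which is everywhere between two positive constants. Put $\Gamma(h,h')=\gamma\,g^{-1}(dh,dh')$ and $\E(h,h')=\int\Gamma(h,h')\,d\mu$. Since $E$ commutes with $L$, it preserves $H^1(M)$ and is symmetric for $\E$. For $h,a,k\in H^1\cap C(X;\R)$ the product rule gives
\begin{equation}\label{carre}
2\int k\,\Gamma(h,a)\,d\mu=\E(kh,a)+\E(ka,h)-\E(k,ha).
\end{equation}

\begin{lemma}\label{lem Gamma}
For smooth real $h,h'$, the function $\Gamma(Eh,Eh')$ has a representative which is constant on fibers. Moreover $\Gamma(Eh,Eh)\le E\Gamma(h,h)$ almost everywhere, and $Eh$ is locally Lipschitz in $M$.
\end{lemma}

\begin{proof}
We use the symmetry of $E$ and the rule $E(ak)=aEk$ for $a\in\N$. If $h,a\in H^1\cap\N$, the right side of \eqref{carre} is unchanged when $k$ is replaced by $Ek$. Thus $\Gamma(h,a)=E\Gamma(h,a)$, which proves the first claim.

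If instead $k,a\in H^1\cap\N$, the right side is unchanged when $h$ is replaced by $Eh$. Such $k$ are dense in $\N$, so $E\Gamma(h,a)=\Gamma(Eh,a)$. Taking $a=Eh$ and using the Cauchy--Schwarz inequality,
$$\Gamma(a,a)=E\Gamma(h,a)\le\big(E\Gamma(h,h)\big)^{1/2}\,\Gamma(a,a)^{1/2}.$$
This proves the inequality. In particular $Eh$ has bounded gradient.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop Z}]
Let $W$ be the interior of $Z\cap M$. It is nonempty, and since $Z$ is closed it suffices to prove that $W=M$. Suppose not. As $M$ is connected, there is a coordinate ball contained in $W$ whose boundary contains a point $x_0\in M\setminus W$. Then $x_0\in Z$, and $x_0$ lies in the closure of the open set $H=X\setminus Z$.

\smallskip\noindent\emph{Step 1: coordinates.}
After an affine change of coordinates, $x_0=0$, $g(0)$ is the identity matrix, and the ball is given near $0$ by $x_n<q(x')$ with $q=O(|x'|^2)$ smooth. Replace $x_n$ by $x_n-q(x')+|x'|^2$. Given $\epsilon>0$, we then have a coordinate neighbourhood $V\Subset M$ of $0$ on which
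\begin{equation}\label{coords}
H\cap V\subset\{x_n>|x'|^2\},\qquad(1+\epsilon)^{-1}\mathrm{Id}\le g\le(1+\epsilon)\mathrm{Id}.
\end{equation}
Shrinking $V$, we extend the coordinates to a smooth map $\iota:X\to\R^n$. Let $V'$ be the union of the fibers contained in $V$. It contains $0$, and it is open because $\sim$ is a closed relation on a compact space. Put $H'=H\cap V'$, which is also an open union of fibers.

Define $\beta=E\iota$, the barycenter of the fiber. It is constant on fibers, Lipschitz on $V$, and equal to the identity on $Z\cap V$. By \eqref{coords}, $\beta_n>0$ on $H'$.

\smallskip\noindent\emph{Step 2: the barycenter map covers the tip of $H$.}
Let $O$ be a ball centered at $0$ with $\overline O\subset V'$. Both $x_n$ and $\beta_n$ are positive on the compact set $\partial O\cap\overline H$. Choose $s>0$ smaller than both on this set, and so small that
$$H_s:=\{z\in H':z_n<s\}\subset O.$$
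The set $H_s$ is open and nonempty. Let $z\in H_s$. The linear homotopy between $\beta$ and the identity avoids $z$ on $\partial O$: on $\partial O\cap Z$ it is the identity, and on $\partial O\cap H$ its last coordinate exceeds $s$. By the Brouwer degree, $z=\beta(x)$ for some $x\in O$. Here $x\notin Z$, since otherwise $z=x\in Z$. Thus $\beta^{-1}(z)\cap H'$ contains a whole fiber with at least two points.

\smallskip\noindent\emph{Step 3: the Jacobian.}
Let $G$ be the matrix with entries $\Gamma(\beta_j,\beta_k)$, that is, $G=\gamma\,d\beta\,g^{-1}d\beta^{\top}$. By Lemma \ref{lem Gamma} it has a representative which is constant on fibers. Apply the inequality of that lemma to the rational linear combinations of the components of $\iota$, and use Lemma \ref{lem E} i). We find that outside a null subset of $V'$ this representative satisfies
\begin{equation}\label{G}
G(x)\le(1+\epsilon)\Big(\sup_{x'\sim x}\gamma(x')\Big)\mathrm{Id},\qquad|\det d\beta|^2=\gamma^{-n}\det G\,\det g.
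\end{equation}
Since $\beta$ is Lipschitz, it maps this null set, and also the set $\{\det d\beta=0\}$, to null sets. So for almost every $z\in H_s$, the fiber $y$ found in Step 2 avoids both sets. Put $\kappa=(\inf\gamma/\sup\gamma)^{n/2}>0$. As $G$ is constant on $y$ and $y$ has at least two points, \eqref{G} gives
\begin{equation}\label{mult}
\sum_{x\in y}\frac{\sqrt{\det g(x)}}{|\det d\beta(x)|}\ge\frac{\sum_{x\in y}\gamma(x)^{n/2}}{(1+\epsilon)^{n/2}\sup_y\gamma^{n/2}}\ge\frac{1+\kappa}{(1+\epsilon)^{n/2}}.
\end{equation}

\smallskip\noindent\emph{Step 4: the contradiction.}
Let $\chi(z)=(s-z_n)_+$. The area formula and \eqref{mult} give
$$\int_{H'}\chi(\beta)\,d\vol_g\ge\frac{1+\kappa}{(1+\epsilon)^{n/2}}\int_{H_s}\chi(z)\,dz.$$
On the other hand $\chi$ is convex, so $\chi(\beta)\le E(\chi\circ\iota)$. Since $H'$ is a union of fibers, $E1_{H'}=1_{H'}$, and hence
$$\int_{H'}\chi(\beta)\,d\vol_g\le\int_{H'}\chi\circ\iota\,d\vol_g\le(1+\epsilon)^{n/2}\int_{H_s}\chi(z)\,dz.$$
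The last integral is positive, so $1+\kappa\le(1+\epsilon)^n$. This is false for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cond}]
By Proposition \ref{prop Z} there is a homeomorphism $\Psi$ satisfying \eqref{Psi}. By invariance of domain, the dimensions agree and $\Psi(M_1)=M_2$. Composition with $\Psi$ preserves products, integrals and the form $\E$. So \eqref{carre} gives
$$\Gamma_1(h\circ\Psi,h'\circ\Psi)=\Gamma_2(h,h')\circ\Psi$$
for smooth $h,h'$, and likewise for $\Psi^{-1}$. Taking coordinate functions for $h$ and $h'$, we see that $\Psi$ is locally bi-Lipschitz and that
$$\Psi^*g_2=\frac{\gamma_2\circ\Psi}{\gamma_1}\,g_1$$
almost everywhere. By \eqref{Psi}, $\Psi^*\vol_{g_2}$ is a constant multiple of $\vol_{g_1}$. Hence the factor $(\gamma_2\circ\Psi)/\gamma_1$ is a constant $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
As usual, the flux $\gamma\partial_\nu u$ of a weak solution is the functional
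$$\varphi\mapsto\int_0^T\!\!\int_\Omega\big(-u\,\partial_t\varphi+\gamma\nabla u\cdot\nabla\varphi+u^m\varphi\big)\,dx\,dt,\qquad\varphi\in C_c^\infty([0,T)\times\R^n).$$
Extend both conductivities by $1$ to a Euclidean ball $M\supset\overline\Omega$. Take a small ball $U\Subset M\setminus\overline\Omega$, a point $p\in U$, and the profiles $C_c^\infty(U)$.

Let $u_j$ solve \eqref{eq} on $M$ for $\gamma_j$, with the same admissible input. Inside $\Omega$, replace $u_1$ by a solution for $\gamma_2$ with the same Cauchy data. The result is a bounded weak solution in $L^2(0,T;H^1(M))$ of the Neumann problem for $\gamma_2$. Such solutions are unique, since the difference of two of them solves a linear equation with bounded potential. Thus $u_1=u_2$ on $(0,T)\times U$, and $\Lambda_1=\Lambda_2$ by continuity.

Let $\Psi$ and $\alpha$ be given by Theorem \ref{thm cond}. Both media are the same ball, so comparing volumes gives $\alpha=1$. Then $\Psi$ and $\Psi^{-1}$ are $1$-Lipschitz on the convex set $M$, and so $\Psi$ is a rigid motion. It preserves every profile, so it fixes $U$ pointwise. Hence $\Psi$ is the identity and $\gamma_1=\gamma_2$.
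\end{proof}

\end{document}
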